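\documentclass[a4paper,12pt]{article}
\usepackage{fullpage}
\usepackage[round]{natbib}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{problem}{Open Problem}
\newcommand{\TTC}{\mathrm{TTC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}

\title{Maximal domains for the top trading cycles rule in\\ housing markets with general externalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study housing markets in which agents have preferences over entire allocations. Consider any domain that contains the strict egocentric preferences and in which every agent has a unique favorite in each menu that the top trading cycles (TTC) algorithm can offer him. We determine exactly when a rule satisfying \textsl{individual rationality}, \textsl{pair efficiency}, and \textsl{strategy-proofness} exists. The rule is then unique: it is an adaptive version of TTC, in which the house an agent points to may depend on earlier trades (Theorem~\ref{thm:main}). We construct maximal domains for the characterizations of the ordinary TTC rule by \textsl{pair efficiency}, \textsl{pairwise stability}, and \textsl{Pareto efficiency}, and a domain that is maximal for existence among all preferences, with arbitrary indifferences (Theorem~\ref{thm:max}). A greatest domain exists if and only if there are at most three agents (Corollary~\ref{cor:greatest}). When externalities are limited, we determine all extensions of the strict demand lexicographic domain on which a rule exists, again with arbitrary indifferences (Theorem~\ref{thm:limited}).\smallskip

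\noindent\textbf{Keywords:} Characterization; externalities; housing markets; maximal domains; pair efficiency; top trading cycles rule.\smallskip

\noindent\textbf{JEL codes:} C71, C78, D62.
\end{abstract}

\section{Introduction}

In the housing market of \citet{SS}, each agent owns one house, ranks all houses, and trades without money. Gale's top trading cycles (TTC) rule is \textsl{strategy-proof} \citep{Roth}, and no other rule combines this property with \textsl{individual rationality} and \textsl{Pareto efficiency} \citep{Ma}. \citet{Ekici} shows that \textsl{pair efficiency} suffices for this conclusion; see \citet{ES} for a short proof.

Two models add externalities to these markets. In \citet{KM}, externalities are \textit{limited}: an agent cares about the house he gets and about who gets his house. In \citet{HP}, agents rank entire allocations. \citet[Theorem~1]{Klaus} extends Ekici's characterization to limited externalities with \textit{demand lexicographic} preferences. She also states it for Hong and Park's \textit{egocentric} preferences over allocations, under which an agent's own house takes precedence over everything else (her Theorem~3). She leaves open the problem of finding a maximal domain for this characterization and for its variants with \textsl{Pareto efficiency} and \textsl{pairwise stability}.

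The closest work on this problem is \citet{Wang}, who stays within limited externalities. He considers domains that contain all egocentric preferences of that model (or all strict ones) and in which every TTC menu has a unique favorite. Among these he finds a greatest domain for \textsl{pair efficiency} and shows that TTC is the only rule on it. He also classifies the strict, relabeling-invariant domains for \textsl{Pareto efficiency}. None of his domains contains the egocentric domain of Hong and Park.

We allow arbitrary externalities. Our main result (Theorem~\ref{thm:main}) covers all domains that contain the strict egocentric preferences and have unique favorites in TTC menus. It says on which of them \textsl{individual rationality}, \textsl{pair efficiency}, and \textsl{strategy-proofness} are compatible, and it identifies the unique rule. This rule need not be a TTC rule for any rankings of houses. An agent must keep pointing to a house until it leaves the market, but his next choice may depend on the cycles that have been executed.

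Next, we give explicit maximal domains for all three of Klaus's characterizations among preferences with unique favorites (Theorem~\ref{thm:max}). The same theorem gives a domain that is maximal for the existence of a rule with no restriction at all on the competing preferences. In contrast to Wang's result, there is no greatest domain once there are four agents (Corollary~\ref{cor:greatest}).

Finally, we return to limited externalities and remove two hypotheses from Wang's theorem on \textsl{pair efficiency} (Theorem~\ref{thm:limited}). The domain only has to contain the strict demand lexicographic preferences, and the criterion for existence holds with arbitrary indifferences.

Section~\ref{sec:model} sets up the model, Section~\ref{sec:ttc} defines the adaptive TTC rule, and Section~\ref{sec:results} contains the results. A comparison with earlier work follows, and Section~\ref{sec:conclusion} concludes.

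\section{The model}\label{sec:model}

\subsection{Housing markets with externalities}

Let $N=\{1,\ldots,n\}$, $n\geq2$, be the set of \textbf{agents}. We name each house after its owner. An \textbf{allocation} is a permutation $a$ of $N$, where agent $i$ gets house $a(i)$. We view it as the set of its cycles, including those of length one. Agent $i$'s \textbf{preferences} $\succeq_i$ are a complete and transitive relation on allocations. A \textbf{domain} is a product $\cD=\prod_i\cD_i$ of sets of preferences.

A \textbf{ranking} $d_i$ is a strict order on houses. A house is \textbf{acceptable} if it is ranked above the agent's own. We write $[x_1,\ldots,x_m]$ for a ranking whose acceptable houses are $x_1,\ldots,x_m$, in this order.
\begin{itemize}
\item Preferences $\succeq_i$ are \textbf{egocentric} if, for some ranking $d_i$, we have $a\succ_i b$ whenever $d_i$ ranks $a(i)$ above $b(i)$. The set of strict egocentric preferences is $\cE_i$. Each of them has the form $e(d_i,\rhd_i)$: allocations are compared first by $d_i$ and then by a strict order $\rhd_i$ on allocations.
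\item Preferences $\succeq_i$ have \textbf{limited externalities} if they depend only on the \textbf{allotment} $(a(i),a^{-1}(i))$. They are \textbf{strict demand lexicographic} if allotments are compared first by a ranking of $a(i)$ and then by a strict \textbf{supply order} on the recipient $a^{-1}(i)$. The set of these preferences is $\cL_i$.
\end{itemize}

\subsection{Properties of allocations}

\begin{definition}[\textbf{Individual rationality}]
Allocation $a$ is \textbf{individually rational} if for each agent $i$ there is an allocation $b$ with $b(i)=i$ and $a\succeq_i b$.
\end{definition}

For an egocentric agent, this means that he gets his own house or an acceptable one. With limited externalities, it is the definition of \citet{Klaus}. The next notions are also hers.

\begin{definition}[\textbf{Efficiency and pairwise stability}]
Allocation $b$ \textbf{Pareto dominates} $a$ if all agents weakly prefer $b$ and some agent strictly prefers it. Allocation $a$ is \textbf{Pareto efficient} if no allocation Pareto dominates it. It is \textbf{pairwise stable} if no two agents both strictly gain by swapping the houses they get at $a$. It is \textbf{pair efficient} if no such swap also leaves all other agents weakly better off.
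\end{definition}

Both \textsl{Pareto efficiency} and \textsl{pairwise stability} imply \textsl{pair efficiency}.

\subsection{Rules and their properties}

A \textbf{rule} $\varphi$ on $\cD$ selects an allocation for each profile $\succeq\,\in\cD$. It has one of the above properties if all allocations it selects do. It is \textbf{strategy-proof} if $\varphi(\succeq)\succeq_i\varphi(\succeq_i',\succeq_{-i})$ for all $\succeq\,\in\cD$, $i\in N$, and $\succeq_i'\,\in\cD_i$. We call a rule \textbf{admissible} if it is \textsl{individually rational}, \textsl{pair efficient}, and \textsl{strategy-proof}.

\section{The adaptive top trading cycles rule}\label{sec:ttc}

A \textbf{history} $\sigma$ is a possibly empty set of disjoint cycles. An agent $k$ on one of these cycles has \textbf{left} with house $\sigma(k)$. The other agents \textbf{remain}; they form the set $N_\sigma$. For allocations $a$ and $b$, the history $a\cap b$ consists of their common cycles.

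A \textbf{pointer} $p_i$ of agent $i$ selects a house $p_i(\sigma)\in N_\sigma$ at each history at which $i$ remains, and is \textbf{persistent}:
\[
\sigma\subseteq\tau\ \text{ and }\ i,\,p_i(\sigma)\in N_\tau\quad\text{imply}\quad p_i(\tau)=p_i(\sigma).
\]
This is the counterpart for pointing of the persistence of ownership in \citet{Papai} and \citet{PU}. A ranking $d_i$ defines a pointer, with $d_i(\sigma)$ the best house in $N_\sigma$. We call such pointers \textbf{static}.\medskip

\noindent\textbf{Input.} A profile $p$ of pointers. Start with the empty history.

\noindent\textbf{Step $t$.} At the current history $\sigma$, each remaining agent $i$ points to $p_i(\sigma)$. Choose a cycle of the resulting graph and execute it, i.e., add it to $\sigma$.

\noindent\textbf{Output.} The allocation $\TTC(p)$ reached when no agent remains.\medskip

For rankings, this is Gale's algorithm. Two cycles that are available at the same history are disjoint, and by persistence each stays available after the other is executed. By induction on the number of remaining agents, all runs from a given history therefore end at the same history. The same is true if one agent never points.

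Fix $i$ and $p_{-i}$, and execute cycles without letting $i$ point until none is available. Let $\sigma$ be the resulting history. At $\sigma$, the arrows form a tree on $N_\sigma$ directed toward $i$. For $j\in N_\sigma$, let $a^j$ be the allocation obtained by executing the cycle $i\to j\to\cdots\to i$ and then completing the algorithm; for $j=i$, agent $i$ leaves with his own house. The set
\[
M_i(p_{-i})=\{a^j:j\in N_\sigma\}
\]
is a \textbf{menu} of agent $i$ \textbf{with history} $\sigma$. It is a \textbf{static menu} if it is generated by rankings. This description of an agent's options is due to \citet{GHT} for the classical model; \citet{Wang} uses it for allotments. Independence of the order of execution gives the following facts.
\begin{itemize}
\item[(M1)] $\TTC(p)=a^{p_i(\sigma)}$. Each $a^j$ is obtained by ranking $j$ first, and different elements of a menu give $i$ different houses.
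\item[(M2)] Every history that can be reached without $i$ pointing is contained in $\sigma$, and hence in every $a^j$.
\item[(M3)] At each $a^j$, the other agents on $i$'s cycle get the houses they point to at $\sigma$.
\end{itemize}

\begin{definition}[\textbf{Decisive and compatible preferences}]
Preferences $\succeq_i$ \textbf{follow} pointer $p_i$ on a menu with history $\sigma$ if $a^{p_i(\sigma)}$ is a best element of that menu. They are \textbf{compatible} if they follow one and the same ranking on all static menus. They are \textbf{decisive} if every static menu has a unique best element. The sets of compatible and of decisive preferences are $\cC_i$ and $\cU_i$.
\end{definition}

Both notions adapt those of \citet{Wang}, except that our compatibility permits ties. All strict preferences are decisive. So are all preferences that are never indifferent between allocations giving the agent different houses, which is Assumption~1 of \citet{HP}. Egocentric preferences are decisive and follow their ranking on every menu.

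For $i,j\in N_\sigma$, let $\sigma^{ij}$ be the allocation that extends $\sigma$ by letting $i$ and $j$ swap and everyone else in $N_\sigma$ keep his house; for $j=i$ there is no swap. The set $\{\sigma^{ij}:j\in N_\sigma\}$ is a static menu with history $\sigma$: let each $k\notin N_\sigma$ rank $\sigma(k)$ first and each agent in $N_\sigma\setminus\{i\}$ report $[i]$. Decisive preferences $\succeq_i$ thus define a map
\[
\pi_{\succeq_i}(\sigma)=\text{the house }j\in N_\sigma\text{ for which }\sigma^{ij}\text{ is best}.
\]
If decisive preferences follow a pointer on all static menus, that pointer equals $\pi_{\succeq_i}$. When all maps $\pi_{\succeq_i}$ are persistent, the \textbf{adaptive TTC rule} selects $\TTC(\pi_{\succeq_1},\ldots,\pi_{\succeq_n})$. On $\cC\cap\cU$ these pointers are static, and we speak of the \textbf{TTC rule}. For egocentric preferences it is the usual one.

\begin{proposition}\label{prop:suff}
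Assign a pointer to each $\succeq_i\,\in\cD_i$, for each $i$. Suppose that $\succeq_i$ follows its pointer on all static menus and on all menus generated by the pointers assigned to profiles in $\cD_{-i}$. Then running the algorithm with these pointers is an \textsl{individually rational}, \textsl{pairwise stable}, and \textsl{strategy-proof} rule.
\end{proposition}

\begin{proof}[\textbf{Proof}]
Each agent gets a best element of his menu. The menu does not depend on his report and contains an allocation at which he keeps his house. This gives \textsl{strategy-proofness} and \textsl{individual rationality}.

Let $b$ arise from $a=\TTC(p)$ by a swap between $i$ and $k$, where $i$ leaves no later than $k$ in some run. Let $\tau$ consist of the cycles of $a$ that contain neither agent. By persistence, $p_i(\tau)=a(i)$. Let each $l\neq i,k$ rank $a(l)$ first. Let $k$'s ranking begin with $a(k),a(i)$ if $i$ and $k$ are on the same cycle of $a$, and with $a(i),a(k)$ otherwise. The resulting static menu of $i$ has history $\tau$. In it, taking house $a(i)$ yields $a$ and taking house $a(k)$ yields $b$. Hence $a\succeq_i b$.
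\end{proof}

\begin{example}[\textbf{A pointer that is not static}]\label{ex:adaptive}
Let $n\geq4$. Agent 1 has strict preferences that order the following classes from best to worst: allocations with $a(1)=2$; allocations with $a(1)=4$ at which 2 and 3 swap; allocations with $a(1)=1$; all others. His map $\pi$ selects house 2 while it remains. Afterwards it selects house 4 if 2 and 3 have swapped and 4 remains, and house 1 otherwise. This map is persistent. In every menu, the selected allocation is the only one in the best class that is present, so he follows $\pi$ on all menus.

By Proposition~\ref{prop:suff}, adding these preferences to $\cE_1$ gives a domain with an admissible rule. They are not compatible, because the choice between houses 1 and 4 depends on how agents 2 and 3 have left.\hfill$\diamond$
\end{example}

\section{A characterization and maximal domains}\label{sec:results}

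\subsection{The characterization}

\begin{theorem}[\textbf{Adaptive TTC characterization}]\label{thm:main}
Let $\cE\subseteq\cD\subseteq\cU$. A rule on $\cD$ satisfying \textsl{individual rationality}, \textsl{pair efficiency}, and \textsl{strategy-proofness} exists if and only if, for each $i$ and each $\succeq_i\,\in\cD_i$,
\begin{itemize}
\item[\emph{(a)}] $\pi_{\succeq_i}$ is persistent, and
\item[\emph{(b)}] $\succeq_i$ follows $\pi_{\succeq_i}$ on every menu generated by $(\pi_{\succeq_k})_{k\neq i}$ with $\succeq_{-i}\,\in\cD_{-i}$.
\end{itemize}
In that case the adaptive TTC rule is the only such rule, and it is \textsl{pairwise stable}.
\end{theorem}

We first treat profiles in $\cE$, then profiles with one agent outside $\cE$, and then all profiles.

A map $\psi$ from the rankings of a set $F$ of agents to allocations is \textbf{classical} if each agent in $F$ always gets his own house or an acceptable one, and can never get a better house by reporting another ranking. By (M1), $\TTC$ is classical. An \textbf{idle cycle} at a profile consists of distinct agents $c_1,\ldots,c_m\in F$, $m\geq2$, such that each $c_s$ reports $[c_{s+1}]$, with $c_{m+1}=c_1$, and yet all of them keep their houses under $\psi$. The next lemma isolates the argument of \citet{Seth} and \citet{ES}, which \citet{Klaus} also uses.

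\begin{lemma}\label{lem:idle}
Let $\psi$ be classical on $F$.
\begin{itemize}
\item[\emph{(i)}] Fix rankings for the agents outside $F$, and suppose that $\psi$ always gives them their TTC houses. If $\psi\neq\TTC$, then some profile has an idle cycle.
\item[\emph{(ii)}] Given an idle cycle, let $c_m$ report $[c_1,\ldots,c_{m-1}]$ instead. Then, for some $s\geq2$, agents $c_1,\ldots,c_{s-1}$ keep their houses and $c_s\to\cdots\to c_m\to c_s$ is a cycle of the outcome. A swap between $c_{s-1}$ and $c_m$ gives both of them better houses.
\end{itemize}
\end{lemma}

\begin{proof}[\textbf{Proof}]
(i) Among the profiles with $a=\TTC(d)\neq\psi(d)=b$, take one with the fewest acceptable houses in total. Suppose that $a(k)\neq b(k)$, so $k\in F$, and let $x$ be the better of these two houses. If $k$ reports $[x]$, then the map that gave him $x$ still does and the other still does not. By minimality, $x$ is his only acceptable house, and the other map gives him his own.

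The agents with $a(k)\neq b(k)$ therefore split into $N_a=\{k:a(k)\neq k=b(k)\}$ and $N_b=\{k:b(k)\neq k=a(k)\}$. If $k\in N_a$, then $a^{-1}(k)$ trades at $a$ and does not get house $k$ at $b$, so $a^{-1}(k)\in N_a$. Thus $N_a$ is a union of cycles of $a$, and likewise $N_b$ is a union of cycles of $b$. A cycle in $N_b$ would consist of first choices, so $\TTC$ would execute it. Hence $N_b=\emptyset$, and any cycle in $N_a$ is idle.

(ii) Agent $c_m$ cannot get $c_1$, so he gets some $c_s$ with $2\leq s\leq m$. Each of the other members gets his successor's house or his own. This forces the stated outcome. The swap gives $c_s$ to $c_{s-1}$ and $c_{s-1}$ to $c_m$.
\end{proof}

Let $\varphi$ be admissible on $\cD\supseteq\cE$. Fix the preferences of the agents outside $F$ and an order $\rhd_k$ for each $k\in F$. Let $\psi(d)$ be the outcome when each $k\in F$ reports $e(d_k,\rhd_k)$. Then $\psi$ is classical. It is also \textbf{non-bossy}: if two rankings give $k$ the same house, they give the same allocation, since by \textsl{strategy-proofness} neither outcome can be $\rhd_k$-above the other.

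As is well known \citep{Svensson,Papai}, $\psi$ is then \textbf{monotonic}: if $\psi(d)=b$ and, for each $k\in F$, every house above $b(k)$ in $d'_k$ is above $b(k)$ in $d_k$, then $\psi(d')=b$. To see this, change one ranking at a time. A new house for $k$ would let him manipulate at one of the two profiles, so his house, and with it the allocation, stays the same.

\begin{proposition}\label{prop:ego}
The TTC rule is the only admissible rule on $\cE$.
\end{proposition}

\begin{proof}[\textbf{Proof}]
It is admissible by Proposition~\ref{prop:suff}. Let $\varphi$ be admissible, and define $\psi$ as above with $F=N$. Let $\rhd^0$ be a strict order that puts allocations with fewer fixed points first. We show $\psi=\TTC$ by induction on the number of agents with $\rhd_k\neq\rhd^0$.

Suppose that there is no such agent and $\psi\neq\TTC$. Lemma~\ref{lem:idle} yields a swap that gives two agents better houses and reduces the number of fixed points. All agents strictly prefer the result, which contradicts \textsl{pair efficiency}.

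Now let $\rhd_i\neq\rhd^0$. By \textsl{strategy-proofness}, replacing $\rhd_i$ by $\rhd^0$ never changes $i$'s house. By the induction hypothesis, $\psi$ therefore always gives $i$ his TTC house. Suppose that $\psi\neq\TTC$, and take a profile with an idle cycle $C$ and outcome $b$. Since $\TTC$ executes $C$, we have $i\notin C$. By monotonicity, we may assume that each $k\notin C$ ranks $b(k)$ first. Let $y=b(i)$, and let $c\in C$ have successor $c^+$.

Let $i$ rank $c$ first and $y$ second. His TTC house is $y$, so by non-bossiness the outcome is still $b$. Consider two reports of agent $c$ at this profile. If he reports $[y]$, then $\TTC$ executes $c\to y\to\cdots\to i\to c$. So $\psi$ gives house $c$ to $i$, and agent $c$ must get $y$. If he reports $[c^+,y]$, then $\TTC$, and hence $\psi$, gives $y$ to $i$. Since agent $c$ could have obtained $y$, he must get $c^+$. But then he can manipulate when his ranking is $[c^+]$, a contradiction.
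\end{proof}

\begin{lemma}\label{lem:option}
Let $\varphi$ be \textsl{strategy-proof} and $\cE_i\subseteq\cD_i$. Suppose that $\varphi(e(d_i,\rhd_i),\succeq_{-i})=\TTC(d_i,p_{-i})$ for all $d_i$ and $\rhd_i$. Then, for each $\succeq_i\,\in\cD_i$, the allocation $\varphi(\succeq)$ is a $\succeq_i$-best element of $M_i(p_{-i})$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Some preferences in $\cE_i$ have $\varphi(\succeq)$ as their best allocation. By \textsl{strategy-proofness}, reporting them yields $\varphi(\succeq)$, which thus lies in the menu. It is a best element because $i$ can obtain every element of the menu.
\end{proof}

The next proposition does not assume decisiveness.

\begin{proposition}\label{prop:one}
Let $\varphi$ be admissible on $\cD\supseteq\cE$. Fix $\succeq_i\,\in\cD_i$ and orders $\rhd_k$, $k\neq i$, and define $\psi$ with $F=N\setminus\{i\}$. There is a pointer $p_i$ such that $\psi(d)=\TTC(p_i,d)$ for all profiles $d$ of rankings of $F$, and $\succeq_i$ follows $p_i$ on all static menus.
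\end{proposition}

\begin{proof}[\textbf{Proof}]
By Proposition~\ref{prop:ego} and Lemma~\ref{lem:option}, $\psi(d)$ is a $\succeq_i$-best element of $M_i(d)$. It remains to determine $i$'s house. Fix a history $\sigma$ at which $i$ remains, and let $T=N_\sigma\setminus\{i\}$. A \textit{$\sigma$-profile} is one at which each $k\notin N_\sigma$ ranks $\sigma(k)$ first. Its outcome contains $\sigma$ by (M2). A \textit{$\sigma$-star} is a $\sigma$-profile at which all agents in $T$ rank $i$ first. By (M3), at a $\sigma$-star agent $i$ keeps his house or swaps with one agent.\smallskip

\noindent\textbf{Step 1.} \textit{Agent $i$ gets the same house at all $\sigma$-stars.}

Suppose that $i$ swaps with $j\in T$ at a $\sigma$-star $d$. Let $x\in T\setminus\{j\}$, and assume that
\[
(\alpha)\ \text{no agent in }T\setminus\{j\}\text{ finds house }j\text{ acceptable},\qquad\text{or}\qquad(\beta)\ d_x=[i].
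\]
We claim that $i$ still swaps with $j$ if $x$ changes to any ranking $d'_x$ with $i$ first.

Starting from $d$, let $j$ report $[x,i]$. Since he can obtain $i$, he gets $x$ or $i$. By (M3) he does not get $i$, so he gets $x$. Under $(\alpha)$, house $j$ can only go to $i$. Under $(\beta)$, agent $x$ must get $i$. In both cases $j$ is on $i$'s cycle, which by (M3) is $i\to j\to x\to i$. Agent $x$ gets his first choice, so changing to $d'_x$ leaves the allocation unchanged. Now let $j$ report $[i,x]$. He gets $i$ or $x$. If he got $x$, non-bossiness would preserve the three-cycle, which is impossible at a $\sigma$-star. So he gets $i$, and he then also gets $i$ by reporting $d_j$. This proves the claim.

By monotonicity, we can move house $j$ to the bottom of the ranking of each agent in $T\setminus\{j\}$. Using $(\alpha)$, we change these rankings one by one to $[i]$. Using $(\beta)$, we then change them one by one to arbitrary rankings with $i$ first. Agent $j$ and the agents outside $N_\sigma$ get their first choices, so their lower choices do not matter. Thus $i$ swaps with $j$ at all $\sigma$-stars. If there is no such $j$ and $d$, then $i$ keeps his house at all of them.

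Let $p_i(\sigma)$ be the house that $i$ gets at the $\sigma$-stars, and write $j=p_i(\sigma)$ from now on.\smallskip

\noindent\textbf{Step 2.} \textit{At a $\sigma$-profile, $i$ gets $j$ if $j=i$ or if $j$ ranks $i$ first. The map $p_i$ is persistent.}

Move house $i$ to the top for all agents in $T$. This gives a $\sigma$-star, at which $i$ gets $j$ and no agent in $T\setminus\{j\}$ gets $i$. By monotonicity, moving house $i$ back does not change the outcome. If $\sigma\subseteq\tau$ and $i,j\in N_\tau$, then every $\tau$-star is a $\sigma$-profile of the kind just considered. Hence $p_i(\tau)=j$.\smallskip

\noindent\textbf{Step 3.} \textit{If $M_i(d)$ has history $\sigma$, then $i$ gets $j$ at $d$.}

By monotonicity, we may assume that $d$ is a $\sigma$-profile and that the agents in $T$ rank the houses outside $N_\sigma$ last. The first choices of $T$ then form the tree of the menu. By Step~2, we may assume that the path from $j$ is $j=x_1\to\cdots\to x_t\to x_{t+1}=i$ with $t\geq2$. Define a $\sigma$-profile $d'$ as follows: $j$ reports $[x_2,i]$; each $x_s$ with $2\leq s\leq t$ reports $[x_{s+1}]$; all other agents in $T$ move house $i$ to the top.

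By Step~2, $j$ could obtain $i$. By (M3) he does not get it at $d'$, so he gets $x_2$. Each $x_s$ then gets $x_{s+1}$ in turn, so $j$ is on $i$'s cycle. No agent in $T$ ranks $j$ first at $d'$, so (M3) implies that $i$ gets $j$. The agents on the path get their first choices under $d$, and no other agent gets house $i$. By monotonicity, $\psi(d)=\psi(d')$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Since $\cE\subseteq\cD$, the menus in (b) include all static menus. If (a) and (b) hold, Proposition~\ref{prop:suff} therefore applies to the adaptive TTC rule.

Conversely, let $\varphi$ be admissible. By Proposition~\ref{prop:one} and decisiveness, each $\pi_{\succeq_i}$ is a pointer that $\succeq_i$ follows on all static menus. This gives (a). We show that $\varphi$ is the adaptive TTC rule; (b) then follows from \textsl{strategy-proofness} and (M1).

We use induction on the size of $S=\{i:\ \succeq_i\,\notin\cE_i\}$. Proposition~\ref{prop:ego} covers $S=\emptyset$. Let $S\neq\emptyset$, write $p_k=\pi_{\succeq_k}$, and suppose that $a=\TTC(p)$ differs from $b=\varphi(\succeq)$. By the induction hypothesis and Lemma~\ref{lem:option}, for each $i\in S$, allocation $b$ is a $\succeq_i$-best element of $M_i(p_{-i})$. This menu also contains $a$, so $a(i)\neq b(i)$.

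In a run that produces $a$, let $C$ be the first executed cycle that is not a cycle of $b$, and let $\sigma$ be the history just before it. As $\sigma\subseteq a\cap b$, all agents in $S$ remain at $\sigma$. If some $i\in S$ were not on $C$, then $\sigma\cup\{C\}$ could be reached without $i$ pointing, and (M2) would make $C$ a cycle of $b$. Hence all agents in $S$ are on $C$.

Fix $i\in S$, and let $\tau\supseteq\sigma$ be the history of $M_i(p_{-i})$. No member of $C$ can leave while $i$ waits, so by persistence all of them still point along $C$ at $\tau$. Consider a run in which $i$ waits until $\tau$ and then takes $b(i)$. It ends at $b$. For $k\in S\setminus\{i\}$, let $d_k$ begin with the houses that $k$ points to in this run, in order. For $k\notin S$, let $d_k$ be $k$'s own ranking. By persistence, this run is also a run for $d_{-i}$. Thus the static menu $M_i(d_{-i})$ has history $\tau$ and contains $b$.

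If $i$ instead takes $p_i(\tau)=a(i)$ in this static menu, then $C$ is executed and only agents outside $S$ remain. The outcome is therefore $a$. Since $\succeq_i$ is decisive and follows $p_i$ on static menus, $a\succ_i b$. This contradicts that $b$ is best in $M_i(p_{-i})$.
\end{proof}

\begin{corollary}[\textbf{TTC characterization for compatible preferences}]\label{cor:ttc}
Let $\cE\subseteq\cD\subseteq\cC\cap\cU$. The TTC rule is the only rule on $\cD$ satisfying \textsl{individual rationality}, \textsl{pair efficiency}, and \textsl{strategy-proofness}. The same holds with \textsl{pairwise stability} in place of \textsl{pair efficiency}.
\end{corollary}

\subsection{Maximal domains}

We next define a domain for \textsl{Pareto efficiency}. Let $(a,b)$ be an ordered pair of distinct allocations. Agent $k$ is a \textbf{mover} if $a(k)\neq b(k)$. A mover $k$ is \textbf{linked} if some static menu of $k$ contains both $a$ and $b$. Every cycle of $a$ that is not a cycle of $b$ contains a mover. If it contains no linked mover, its lowest-numbered mover is called a \textbf{guardian} of $(a,b)$. Let $\cP_i$ be the set of preferences $\succeq_i\,\in\cC_i\cap\cU_i$ such that
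\begin{equation}\label{eq:guard}
a\succ_i b\quad\text{whenever }i\text{ is a guardian of }(a,b)\text{ and }\pi_{\succeq_i}(a\cap b)=a(i).
\end{equation}
All egocentric preferences belong to $\cP_i$, because a mover's house $b(i)$ remains at $a\cap b$.

\begin{theorem}[\textbf{Maximal domains}]\label{thm:max}\
\begin{itemize}
\item[\emph{(i)}] On $\cC$ there is an \textsl{individually rational}, \textsl{pairwise stable}, and \textsl{strategy-proof} rule. No strictly larger domain has an admissible rule.
\item[\emph{(ii)}] On $\cC\cap\cU$, the TTC rule is the only rule satisfying \textsl{individual rationality}, \textsl{pair efficiency} (or \textsl{pairwise stability}), and \textsl{strategy-proofness}. No strictly larger subdomain of $\cU$ has such a rule.
\item[\emph{(iii)}] On $\cP$, the TTC rule is the only rule satisfying \textsl{individual rationality}, \textsl{Pareto efficiency}, and \textsl{strategy-proofness}. No strictly larger subdomain of $\cU$ has such a rule.
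\end{itemize}
\end{theorem}

The proof uses three lemmas.

\begin{lemma}\label{lem:linked}
Let $k$ be linked for $(a,b)$.
\begin{itemize}
\item[\emph{(i)}] Some static menu of $k$ with history $a\cap b$ contains $a$ and $b$.
\item[\emph{(ii)}] If a set $K\ni k$ is a union of cycles of $a$ and also a union of cycles of $b$, then $a$ and $b$ agree outside $K$.
\end{itemize}
\end{lemma}

\begin{proof}[\textbf{Proof}]
Deleting some cycles from a run of Gale's algorithm leaves a run for the submarket of the other agents. Let $a,b\in M_k(d_{-k})$. In (ii), both allocations therefore restrict to the TTC allocation of $N\setminus K$, which does not depend on $k$'s ranking. For (i), let each agent who has left at $a\cap b$ move his house under $a$ to the top of his ranking. By the first observation, the new menu still contains $a$ and $b$. Its history contains $a\cap b$ and is contained in both allocations, so it equals $a\cap b$.
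\end{proof}

Let $d_k$ rank house $x$ immediately above $b(k)$, and let $B$ be a set of allocations that give $x$ to $k$. Take strict egocentric preferences with ranking $d_k$ in which $B$ comes last among the allocations giving $x$ to $k$, and $b$ comes first among those giving $b(k)$ to $k$. Now move $b$ to just above $B$. We say that the resulting preferences \textbf{promote $b$ over $B$}. \citet{Wang} uses a similar transposition of adjacent allotments.

\begin{lemma}\label{lem:promote}
These preferences belong to $\cP_k$ and have pointer $d_k$ if, for each $a\in B$, either \emph{(1)} $k$ is neither linked for $(a,b)$ nor a guardian of $(a,b)$, or \emph{(2)} $d_k(a\cap b)\neq x$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
The preferences are strict, hence decisive. Following $d_k$ on static menus and condition \eqref{eq:guard} consist of requirements $a'\succ_k b'$, where $k$ is linked for or a guardian of $(a',b')$, and $d_k(\sigma)=a'(k)$ at some history $\sigma\subseteq a'\cap b'$. By persistence, $d_k(a'\cap b')=a'(k)$. The egocentric preferences meet all these requirements. Promotion reverses only the pairs $(a,b)$ with $a\in B$, and under (1) or (2) no requirement concerns such a pair.
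\end{proof}

\begin{lemma}\label{lem:static}
If $\cD\supseteq\cP$ has an admissible rule, then $\cD\subseteq\cC$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $\varphi$ be admissible and $\succeq_i\,\in\cD_i$. By Corollary~\ref{cor:ttc}, $\varphi$ is the TTC rule on $\cP$. By Lemma~\ref{lem:option}, whenever the other agents report preferences in $\cP_{-i}$, the outcome is a $\succeq_i$-best element of the static menu that their rankings generate.

Take $p_i$ and the orders $\rhd_k$ from Proposition~\ref{prop:one}. Let $\id_X$ be the history at which the agents in $X$ have left with their own houses. Put $j_1=p_i(\emptyset)$ and $j_{t+1}=p_i(\id_{\{j_1,\ldots,j_t\}})$ until $i$ appears, and let $d_i$ begin with $j_1,j_2,\ldots,i$. By persistence, $p_i(\id_X)=d_i(\id_X)$ for all $X\not\ni i$. We show that $\succeq_i$ follows $d_i$ on every static menu.

Let $M_i(d_{-i})$ have history $\sigma$. Put $X=N\setminus N_\sigma$ and $j=d_i(\sigma)=p_i(\id_X)$. Write the elements of the menu as $\sigma\cup z^m$, where $z^m$ is the part on $N_\sigma$ and gives house $m$ to $i$. Let $K_1,\ldots,K_q$ be the cycles of $\sigma$ of length at least two, and let $k_s$ be the highest-numbered agent on $K_s$. Let $\sigma_s$ consist of $K_1,\ldots,K_s$ and of fixed points for the rest of $X$. Thus $\sigma_0=\id_X$ and $\sigma_q=\sigma$.

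Start with the following rankings, each $k\neq i$ using the order $\rhd_k$. The agents in $N_\sigma\setminus\{i\}$ keep their rankings. Agents $k_1,\ldots,k_q$ and the fixed points of $\sigma$ rank their own houses first. Every other $k\in X$ reports $[\sigma(k)]$. The menu of $i$ is then $\{\sigma_0\cup z^m:m\in N_\sigma\}$, with history $\id_X$. By Proposition~\ref{prop:one}, the outcome is $\sigma_0\cup z^j$.

Suppose that the outcome is $b=\sigma_{s-1}\cup z^j$ after $s-1$ changes. Let $k_s$ change to preferences with ranking $[\sigma(k_s)]$ that promote $b$ over $B=\{\sigma_s\cup z^m:m\neq j\}$. Each $a\in B$ differs from $b$ outside $K_s$. By Lemma~\ref{lem:linked}(ii), no agent on $K_s$ is linked. All of them are movers, so the guardian on $K_s$ is not $k_s$. By Lemma~\ref{lem:promote}, the new preferences belong to $\cP_{k_s}$.

The menu of $i$ is now $\{\sigma_s\cup z^m:m\in N_\sigma\}$. Agent $k_s$ can obtain $b$ by returning to his previous report, so the outcome is not in $B$. It is therefore $\sigma_s\cup z^j$. After $q$ changes, the outcome is $\sigma\cup z^j$, which is thus a $\succeq_i$-best element of $M_i(d_{-i})$.
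\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:max}}]
For existence in (i), assign to each compatible preference relation a ranking that it follows, and apply Proposition~\ref{prop:suff}. The characterization in (ii) is Corollary~\ref{cor:ttc}. Both maximality claims follow from Lemma~\ref{lem:static}.

For (iii), let $\succeq\,\in\cP$, let $a$ be its TTC allocation, and let $b\neq a$. Let $C$ be the first cycle in a run that is not a cycle of $b$. By persistence, its members point along $C$ at $a\cap b$. If $C$ contains a linked mover, he strictly prefers $a$ to $b$ by Lemma~\ref{lem:linked}(i) and decisiveness. Otherwise its guardian does so by \eqref{eq:guard}. Hence the TTC rule is \textsl{Pareto efficient}, and Corollary~\ref{cor:ttc} gives the characterization.

Now let $\cP\subsetneq\cD\subseteq\cU$, and suppose that $\varphi$ has the three properties on $\cD$. By Lemma~\ref{lem:static} and Corollary~\ref{cor:ttc}, $\cD\subseteq\cC$ and $\varphi$ is the TTC rule. So some $\succeq_i\,\in\cD_i$ violates \eqref{eq:guard}: agent $i$ is a guardian of a pair $(a,b)$, he points to $a(i)$ at $a\cap b$, and $b\succeq_i a$. Let $C$ be his cycle at $a$. Give each $k\neq i$ preferences as follows.
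\begin{itemize}
\item If $k$ is not a mover, he has strict egocentric preferences with $a(k)$ first and $b\succ_k a$.
\item If $k$ is a mover on $C$, his ranking begins with $a(k),b(k)$, and he promotes $b$ over $\{a\}$. Condition (1) of Lemma~\ref{lem:promote} holds because $i$ is the guardian on $C$.
\item If $k$ is a mover outside $C$ and $b(k)=i$, he has strict egocentric preferences whose ranking begins with $i,a(k)$.
\item If $k$ is a mover outside $C$ and $b(k)\neq i$, his ranking begins with $i,a(k),b(k)$, and he promotes $b$ over $\{a\}$. Condition (2) holds because $i$ remains at $a\cap b$.
\end{itemize}
All these preferences belong to $\cP$. The algorithm can execute $a\cap b$, then $C$, and then the other cycles of $a$, so $\varphi$ selects $a$. But $b\succeq_i a$, and all other agents strictly prefer $b$. This contradicts \textsl{Pareto efficiency}.
\end{proof}

\begin{corollary}[\textbf{No greatest domain}]\label{cor:greatest}
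Among the domains that contain $\cE$ and have an admissible rule, there is a greatest one if and only if $n\leq3$. It then equals $\cC$.
\end{corollary}

\begin{proof}[\textbf{Proof}]
Let $n\leq3$. A history at which an agent has more than one house to choose from is determined by who has left, so every pointer is static. By Proposition~\ref{prop:one}, every such domain lies in $\cC$. For $n\geq4$, a greatest domain would contain $\cC$ and the preferences of Example~\ref{ex:adaptive}, contradicting Theorem~\ref{thm:max}(i).
\end{proof}

\subsection{Limited externalities}

With limited externalities, there is a greatest domain for every $n$, even when indifferences are unrestricted. The proof is in Appendix~\ref{app:limited}.

\begin{theorem}[\textbf{Limited externalities}]\label{thm:limited}
Let $\cD\supseteq\cL$ consist of preferences with limited externalities. A rule on $\cD$ satisfying \textsl{individual rationality}, \textsl{pair efficiency}, and \textsl{strategy-proofness} exists if and only if $\cD\subseteq\cC$. If $\cD\subseteq\cC\cap\cU$, the TTC rule is the only such rule.
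\end{theorem}

Decisiveness cannot simply be dropped from our uniqueness statements. An agent who is indifferent between all allocations follows every ranking, so Proposition~\ref{prop:suff} yields several admissible rules.

\begin{problem}[\textbf{Ties in menus}]
Beyond decisive preferences, our results concern existence only. We do not determine the domains with ties on which the admissible rule is unique. With general externalities and ties, Theorem~\ref{thm:max}(i) gives one maximal domain but no classification. For \textsl{Pareto efficiency}, we do not list the maximal domains other than $\cP$.
\end{problem}

\section*{Discussion}

\subsection*{Theorem~\ref{thm:main} and \citet[Theorem~3]{Klaus}}

Corollary~\ref{cor:ttc} applies to the domain of all egocentric preferences and so contains Klaus's Theorem~3. Our proof does not use demand lexicographic preferences, which answers her question whether a direct proof exists.

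There is a further reason for proving this case anew. The argument in the October 2024 version of her paper makes the agents on a conflict cycle demand lexicographic and then appeals to her proof for limited externalities. It does not address the possibility that the final swap hurts an egocentric agent outside the cycle, in which case \textsl{pair efficiency} is not violated. The induction in Proposition~\ref{prop:ego} deals with such agents. The next example shows that this step is needed, and that $\cE$ cannot be replaced by $\cL$ in Theorem~\ref{thm:main}.

\begin{example}[\textbf{An outsider who blocks trade}]
Let $n=3$. Add to $\cL_3$ one strict egocentric preference relation whose best allocation is the one without trade. Let $\varphi$ select that allocation when agent 3 reports the new preferences, and the TTC allocation otherwise. This rule is \textsl{individually rational}. It is \textsl{Pareto efficient}, since at the new profiles it selects agent 3's unique best allocation. It is \textsl{strategy-proof}: agents 1 and 2 have no influence at the new profiles, and a demand lexicographic agent 3 gains nothing from keeping his house. Yet $\varphi$ is not the TTC rule.\hfill$\diamond$
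\end{example}

\subsection*{Our results in comparison with \citet{Wang}}

Wang's Theorem~1 and its strict version are the cases of Theorem~\ref{thm:limited} in which preferences are decisive and the domain contains all (strict) egocentric preferences over allotments. Appendix~\ref{app:limited} uses his description of allotment menus and his idea of varying one agent's report so that a single menu option changes. The additions are the treatment of ties and the smaller base domain.

Theorems~\ref{thm:main} and~\ref{thm:max} need different arguments. An agent's choice can now depend on trades in which he takes no part, and one report can change many elements of his menu at once. Wang's classifications for \textsl{Pareto efficiency} assume limited externalities and relabeling invariance. They neither imply nor follow from Theorem~\ref{thm:max}(iii).

\section{Conclusion}\label{sec:conclusion}

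On decisive extensions of the strict egocentric domain, \textsl{individual rationality}, \textsl{pair efficiency}, and \textsl{strategy-proofness} force trade through cycles and force agents to point persistently. They do not force an agent to have a fixed ranking of houses. Fixed rankings become necessary when the other agents' domains are rich enough (Lemma~\ref{lem:static}) or when externalities are limited (Theorem~\ref{thm:limited}). This is why the compatible domain is always maximal, but is the greatest domain under general externalities only for at most three agents.

\appendix
\section{Proof of Theorem~\ref{thm:limited}}\label{app:limited}

Existence for $\cD\subseteq\cC$ follows from Proposition~\ref{prop:suff}. For the other claims, let $\varphi$ be admissible. Every allotment of agent $i$ is the unique best allotment for some preferences in $\cL_i$. The proof of Lemma~\ref{lem:option} therefore gives:
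\begin{itemize}
\item[($*$)] If $\varphi(\succeq_i',\succeq_{-i})=\TTC(d_i',d_{-i})$ for all $\succeq_i'\,\in\cL_i$, where $d_i'$ is the ranking of $\succeq_i'$, then for each $\succeq_i\,\in\cD_i$, agent $i$ gets a $\succeq_i$-best allotment among those offered by $M_i(d_{-i})$.
\end{itemize}

\noindent\textbf{Uniqueness.} Let $\cD\subseteq\cC\cap\cU$. We use induction on the size of $S=\{i:\ \succeq_i\,\notin\cL_i\}$; the argument includes the case $S=\emptyset$. Fix the preferences of $S$. By the induction hypothesis, ($*$), and decisiveness, the agents in $S$ get their TTC allotments whenever the agents in $F=N\setminus S$ report preferences in $\cL$. For fixed supply orders, $\varphi$ induces a classical map on $F$. If this map differs from $\TTC$, Lemma~\ref{lem:idle}(i) gives an idle cycle $c_1,\ldots,c_m$. Label it so that $c_m$ is its highest-numbered agent.

As in \citet{Klaus}, we now adjust supply orders. One at a time, let the members of the cycle change to the supply order that prefers lower-numbered recipients. By \textsl{strategy-proofness}, the agent who changes still keeps his house. By \textsl{individual rationality}, so do his predecessor and, in turn, all members. The cycle thus stays idle.

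Consider the swap in Lemma~\ref{lem:idle}(ii). It benefits $c_{s-1}$ and $c_m$. No other allotment changes, except that of $c_s$ when $s<m$. His house then goes to $c_{s-1}$ instead of $c_m$, which he prefers. This contradicts \textsl{pair efficiency}.\medskip

\noindent\textbf{Necessity.} Let $\cD\supseteq\cL$ be arbitrary and $\succeq_i\,\in\cD_i$. By the uniqueness part, $\varphi$ is the TTC rule on $\cL$. So ($*$) applies whenever the other agents report preferences in $\cL$. Fix their supply orders.

For $T\subseteq N\setminus\{i\}$ and $r:T\to T$ with $r\circ r=r$, let
\[
A(T,r)=\{(i,i)\}\cup\{(x,r(x)):x\in T\}.
\]
A static menu with history $\sigma$ offers the allotments $A(T,r)$, where $T=N_\sigma\setminus\{i\}$ and $r(x)$ is the last agent before $i$ on the path from $x$. Conversely, $A(T,r)$ is offered at the following profile $d^r$: the agents outside $T\cup\{i\}$ rank their own houses first, and $x\in T$ reports $[i]$ if $r(x)=x$ and $[r(x)]$ otherwise. Fix $T$, and let $g(r)$ be the house that $i$ gets at $d^r$.\smallskip

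\noindent\textit{Claim.} Let $r^{-1}(m)=\{m\}$ and $r(l)=l\neq m$. Let $r'$ agree with $r$ except that $r'(m)=l$. Then $g(r)=m$ if and only if $g(r')=m$.\smallskip

The profiles $d^r$ and $d^{r'}$ differ only in $m$'s report. Whatever $m$ reports, \textsl{individual rationality} implies that house $m$ goes to $m$ or to $i$.

Suppose that $g(r)=m$, so $m$ gets $i$ at $d^r$. If $m$ reports $[l,i]$, he gets $l$ or $i$. Agent $i$'s allotment then lies in $A(T,r')$, where $m$ is never the recipient. So $m$ gets $l$. He then also gets $l$ by reporting $[l]$, and $g(r')=m$.

Suppose that $g(r')=m$, so $m$ gets $l$ at $d^{r'}$. If $m$ reports $[i,l]$, he gets $i$ or $l$, so house $m$ goes to $i$. Agent $i$'s allotment lies in $A(T,r)$ and must be $(m,m)$. So $m$ gets $i$. He then also gets $i$ by reporting $[i]$, and $g(r)=m$. This proves the claim.\smallskip

Let $j(T)$ be the value of $g$ at the identity map on $T$, and write $j=j(T)$. We show that, for every $r$, the element of $A(T,r)$ with house $j$ is a best element. Call it $u$. If $j=i$, let $r_0$ be the identity. Otherwise let $r_0$ be the identity except that $r_0(j)=r(j)$. By the claim, $g(r_0)=j$, so by ($*$), $u$ is best in $A(T,r_0)$. This set contains $(i,i)$ and all $(m,m)$ with $m\in T\setminus\{j\}$.

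It remains to consider $(m,l)\in A(T,r)$ with $m\neq j$ and $l\neq m$. Since $r\circ r=r$, we have $r_0^{-1}(m)=\{m\}$ and $r_0(l)=l$. Let $r'$ agree with $r_0$ except that $r'(m)=l$. By the claim, $g(r')\neq m$. So the allotment that $i$ gets at $d^{r'}$ belongs to $A(T,r_0)$, and by ($*$) it is at least as good as $(m,l)$. Hence $u\succeq_i(m,l)$.

Finally, put $T_1=N\setminus\{i\}$, $j_t=j(T_t)$, and $T_{t+1}=T_t\setminus\{j_t\}$, until $j_t=i$. Let $d_i$ begin with $j_1,j_2,\ldots,i$. Given any $A(T,r)$, let $j_t$ be the best house in $T\cup\{i\}$ under $d_i$. Then $T\subseteq T_t$. Extending $r$ by the identity gives a set $A(T_t,\bar r)\supseteq A(T,r)$ in which the allotment with house $j_t$ is best. It is therefore also best in $A(T,r)$. Thus $\succeq_i$ follows $d_i$ on all static menus, and $\succeq_i\,\in\cC_i$.\qed

\end{document}
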